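\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uR}{\underline{R}}
\newcommand{\lin}{\mathit{lin}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ZP}{\Z_{(P)}}
\newcommand{\AP}[1]{A(#1)_{(P)}}
\newcommand{\RUP}[1]{RU(#1)_{(P)}}
\newcommand{\ROP}[1]{RO(#1)_{(P)}}
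\newcommand{\Loc}[2]{#1[#2^{-1}]}

\title[Idempotent characters via the Frobenius congruence]{Idempotent characters and their norms \\ via the Frobenius congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of B\"ohme's classification of the primitive idempotents in the representation ring of a finite group, localized at an arbitrary set of primes. It rests on the congruence $\chi(g^p) \equiv \chi(g)^p \bmod p$ and uses neither prime ideals nor Galois theory. We then derive, directly from the definitions, his criterion for a norm map to descend to an idempotent summand of the Burnside ring, the representation ring, the equivariant sphere spectrum or equivariant $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}
This note gives simpler proofs of the two main results of B\"ohme's paper \cite{Boe20}. The first, stated in \S\ref{subsect:intro idpts}, classifies the idempotents of localized representation rings. The second, stated in \S\ref{subsect:intro mult}, says which multiplicative structure survives on the resulting summands.

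The motivation comes from equivariant homotopy theory. For a finite group $G$, the $K$-theory spectrum $KU_G$ has $\pi_0^G(KU_G) \cong RU(G)$, so idempotents of the localized representation ring split the localized spectrum. Hill and Hopkins \cite{HH14} observed that inverting a homotopy class can destroy the norm maps of \cite{HHR16}. One therefore wants to know both the summands and the norms that each of them retains.

Throughout, $G$ is a finite group and $P$ is any set of primes. An integer is \emph{prime to $P$} if no member of $P$ divides it. We write $\ZP$ for the ring of fractions with denominator prime to $P$, and a subscript $(P)$ for the tensor product with $\ZP$.

\subsection{Primitive idempotents} \label{subsect:intro idpts}
Let $A(G)$ be the Burnside ring and let $\lin \colon \AP{G} \to \RUP{G}$ be the ring map that forms permutation representations. Each cyclic subgroup $C \leq G$ of order prime to $P$ has an associated Dress idempotent $e_C \in \AP{G}$, whose definition is recalled in \S\ref{subsect:dress}.

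\begin{thm}[{\cite[Thm.~1.2]{Boe20}}] \label{thm idempotents}
Let $C$ run through representatives of the conjugacy classes of cyclic subgroups of $G$ of order prime to $P$. Then the elements $\lin(e_C)$ are pairwise distinct, and they are exactly the primitive idempotents of $\RUP{G}$.
\end{thm}

Permutation representations are defined over $\Q$, so the same list of primitive idempotents is valid for the $P$-local real and rational representation rings, which are subrings of $\RUP{G}$.

The content of the theorem is primitivity. In \cite[\S\S2.2--2.4]{Boe20} it is proved by adjoining roots of unity, quoting Atiyah's classification of prime ideals \cite{Ati61}, finding the connected components of the prime spectrum, and descending along the Galois group. We replace all four steps by one observation: \emph{if $f$ is an idempotent with denominator $n$, then $f(g^k) = f(g)$ for every $k \geq 1$ prime to $n$.}

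\begin{rem}
The case where $P$ contains all primes is in \cite[\S11.4]{Ser77}. The rational idempotents go back to Solomon \cite{Sol67}; see \cite[Rem.~1.3]{Boe20} for related work of Gluck. Components of spectra of character rings with extended coefficients were also studied by Chen and Fan \cite{CF07}.

Closest to our argument is \cite[\S2.5]{Boe20}. It treats $|P| \leq 1$ by combining Galois invariance with a congruence modulo a prime ideal, and leaves open how to find a quick proof for general $P$. The congruence we use is classical, cf.~\cite[\S10.3]{Ser77}. Turning it into an equality one prime at a time is a device from the classical proofs of the irreducibility of cyclotomic polynomials, cf.~\cite{Wei13}. What we add is to apply it at every prime not dividing the denominator, whether or not that prime lies in $P$. This handles all sets $P$ and makes a separate Galois argument unnecessary.
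\end{rem}

\subsection{Norms on the summands} \label{subsect:intro mult}
A localization \emph{inherits} a norm map if it admits a corresponding map which commutes with the localization maps. We spell this out in \S\ref{subsect:descent} and \S\ref{subsect:htpy prelim}.

\begin{thm}[{\cite[Thm.~1.5]{Boe20}}] \label{thm norms}
For a cyclic subgroup $C \leq G$ of order prime to $P$ and subgroups $K \leq H \leq G$, the following conditions are equivalent.
\begin{enumerate}[(a)]
  \item The norm $N_K^H$ of $\sphere_{(P)}$ is inherited by $\Loc{\sphere_{(P)}}{e_C}$.
  \item The norm $N_K^H$ of $(KU_G)_{(P)}$ is inherited by $\Loc{(KU_G)_{(P)}}{e_C}$.
  \item The norm $N_K^H$ of $\AP{-}$ is inherited by $\Loc{\AP{-}}{e_C}$.
  \item The norm $N_K^H$ of $\RUP{-}$ is inherited by $\Loc{\RUP{-}}{e_C}$.
  \item Every $G$-conjugate of $C$ contained in $H$ is contained in $K$.
\end{enumerate}
One may replace $KU_G$ by $KO_G$ in (b), and $RU$ by $RO$ in (d).
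\end{thm}

The equivalence of (a), (c) and (e) is due to B\"ohme \cite{Boe19}, and \cite{Boe20} takes it as input. Here we prove all the equivalences together. Each of (a)--(d) amounts to the equation $e_C \cdot N_K^H(e_C) = e_C$ in a suitable ring, and one computation with marks decides this equation in all of these rings. The equation is the idempotent case of the divisibility criterion of \cite{HH14, BH18}, as in \cite[\S3.2]{Boe20}. For idempotents, the criterion has a direct proof of a few lines.

\subsection{Organization}
Theorem~\ref{thm idempotents} is proved in \S\ref{section:idpt}. We prove the algebraic part of Theorem~\ref{thm norms} in \S\ref{section:alg} and the homotopical part in \S\ref{section:htpy}. These two sections close with the reformulations in terms of incomplete Tambara functors and $N_\infty$ operads. Only those reformulations use general theorems on localization, and no result of \cite{Boe19, Boe20} is assumed anywhere.

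\section{Idempotent characters} \label{section:idpt}
We first translate Theorem~\ref{thm idempotents} into a statement about class functions, and then prove that statement.

\subsection{Dress' idempotents} \label{subsect:dress}
For $J \leq G$, the \emph{mark} $\phi^J \colon \AP{G} \to \ZP$ is the ring map that counts $J$-fixed points. Elements of $\AP{G}$ are determined by their marks. Let $O^P(J)$ be the smallest normal subgroup of $J$ whose quotient is solvable and has order divisible only by primes in $P$. For $L \leq G$ with $O^P(L) = L$, Dress' idempotent $e_L \in \AP{G}$ is the element with
\begin{equation} \label{eq dress}
\phi^J(e_L) = \begin{cases} 1 & \text{if $O^P(J)$ is conjugate to $L$ in $G$,} \\ 0 & \text{otherwise,} \end{cases}
\end{equation}
see \cite[Prop.~2]{Dre69}. We need nothing about $e_L$ beyond this defining formula. If $g \in G$ has order $ab$, where all prime factors of $a$ lie in $P$ and $b$ is prime to $P$, then $O^P\langle g \rangle = \langle g^a \rangle$ is cyclic of order $b$.

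Taking characters identifies $\RUP{G}$ with a ring of class functions on $G$, and
\begin{equation} \label{eq lin}
\lin(x)(g) = \phi^{\langle g \rangle}(x)
\end{equation}
because the trace of a permutation matrix counts fixed points. Hence $\lin(e_C)$ is the characteristic function of
\[ S_C := \{ g \in G \mid O^P\langle g \rangle \text{ is conjugate to } C \}. \]
The set $S_C$ contains the generators of $C$. As $C$ runs through the representatives in Theorem~\ref{thm idempotents}, these non-empty sets partition $G$. It therefore suffices to show that every idempotent of $\RUP{G}$ is constant on each $S_C$, for then every idempotent is a sum of some of the $\lin(e_C)$.

\subsection{Proof of the classification}

\begin{lemma} \label{lemma frobenius}
Let $n \geq 1$ be an integer and let $\chi \in RU(G)$ take values in $\{0,n\}$. Then $\chi(g^k) = \chi(g)$ for all $g \in G$ and all $k \geq 1$ prime to $n$.
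\end{lemma}

\begin{proof}
By iteration, we may assume that $k = p$ is prime. Listing eigenvalues, we have $\chi(g) = \sum_i a_i \zeta_i$ and $\chi(g^p) = \sum_i a_i \zeta_i^p$ with integers $a_i$ and roots of unity $\zeta_i$. The binomial theorem and Fermat's little theorem give
\[ \chi(g^p) \equiv \chi(g)^p \equiv \chi(g) \pmod p \]
in the ring of algebraic integers. Thus $(\chi(g^p) - \chi(g))/p$ is a rational algebraic integer, that is, an integer. It lies in $\{0, \pm n/p\}$ and $p \nmid n$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm idempotents}]
Let $f \in \RUP{G}$ be idempotent, so that its values are $0$ or $1$. Choose $n \geq 1$ prime to $P$ with $nf \in RU(G)$. Fix a generator $c$ of $C$ and let $g \in S_C$. We show that $f(g) = f(c)$.

As $f$ is a class function, we may conjugate $g$ and assume that $C = \langle g^a \rangle$, with $a$ and $b$ as in \S\ref{subsect:dress}. Then $c = g^{aj}$ for some $j \geq 1$ prime to $b$. Only the class of $j$ modulo $b$ matters, so we may take $j$ prime to $n$.\footnote{Replace $j$ by $j + br$, where $r$ is the product of the primes that divide $n$ but not $j$. Each prime factor of $n$ divides exactly one of $j$ and $br$.} The integer $a$ is also prime to $n$, since its prime factors lie in $P$. Lemma~\ref{lemma frobenius}, applied to $nf$, gives $f(c) = f(g^{aj}) = f(g)$.
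\end{proof}

\section{Norms on summands of representation rings} \label{section:alg}
Let $\uR$ be one of $\AP{-}$, $\ROP{-}$ and $\RUP{-}$. Fix $C$ and $K \leq H \leq G$ as in Theorem~\ref{thm norms}. We write $e$ for $e_C$, and also for its images under restriction and linearization.

\subsection{Descent of norms} \label{subsect:descent}
The norm $N_K^H \colon \uR(K) \to \uR(H)$ is a map of multiplicative monoids. It comes from coinduction of finite sets, respectively from tensor induction of representations, and it commutes with the maps
\begin{equation} \label{eq chain}
\AP{-} \longrightarrow \ROP{-} \longrightarrow \RUP{-};
\end{equation}
see \cite{Tam93} for this formalism. For $J \leq H$ and $x \in \AP{K}$ one has the standard formula
\begin{equation} \label{eq marks}
\phi^J(N_K^H x) = \prod_{KhJ \in K \backslash H / J} \phi^{K \cap hJh^{-1}}(x).
\end{equation}
Indeed, for a $K$-set $X$, a $J$-fixed point of $\mathrm{map}_K(H,X)$ is a $K$-map $H/J \to X$, and the stabilizer of $hJ$ in $K$ is $K \cap hJh^{-1}$. The formula extends to virtual $K$-sets because both sides are polynomial in $x$, and to fractions because both sides are multiplicative.

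Inverting an idempotent is the projection $x \mapsto ex$ onto a direct factor. So $\Loc{\uR}{e}$ inherits $N_K^H$ precisely if there is a map $\tilde{N}_K^H \colon e\uR(K) \to e\uR(H)$ with $\tilde{N}_K^H(ex) = e \cdot N_K^H(x)$ for all $x$. Such a map is automatically unique, multiplicative and unital.

\begin{lemma} \label{lemma descent}
The summand $\Loc{\uR}{e}$ inherits $N_K^H$ if and only if
\begin{equation} \label{eq star}
e \cdot N_K^H(e) = e \quad \text{in } \uR(H). \tag{$\ast$}
\end{equation}
\end{lemma}

\begin{proof}
If $\tilde{N}_K^H$ exists, then comparing $x = e$ with $x = 1$ gives \eqref{eq star}. If \eqref{eq star} holds, then $e \cdot N_K^H(x) = e \cdot N_K^H(ex)$ depends only on $ex$.
\end{proof}

\subsection{The group-theoretic criterion}

\begin{prop} \label{prop criterion}
For each of the three choices of $\uR$, equation \eqref{eq star} is equivalent to condition (e) of Theorem~\ref{thm norms}.
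\end{prop}

\begin{proof}
Equation \eqref{eq star} is preserved by the maps \eqref{eq chain}. It is therefore enough to show that (e) implies it in $\AP{H}$, and that its validity in $\RUP{H}$ implies (e).

Assume (e), and let $J \leq H$ satisfy $\phi^J(e) = 1$. We must show that $\phi^J(N_K^H e) = 1$. By \eqref{eq marks}, it suffices to check that $\phi^M(e) = 1$ for $M = K \cap hJh^{-1}$, $h \in H$. The group $L = O^P(hJh^{-1})$ is a conjugate of $C$ inside $H$, so $L \leq M$ by (e). As $M/L$ is a subgroup of $hJh^{-1}/L$, we have $O^P(M) \leq L$. The index of this inclusion divides both $|M/O^P(M)|$ and $|C|$, so it is $1$. Thus $\phi^M(e) = 1$ by \eqref{eq dress}.

Now assume \eqref{eq star} in $\RUP{H}$, and let $C' \leq H$ be conjugate to $C$ in $G$. Evaluating at a generator of $C'$ and using \eqref{eq lin} gives $\phi^{C'}(N_K^H e) = 1$. The factor $\phi^{K \cap C'}(e)$ in \eqref{eq marks} is then non-zero, so $K \cap C'$ contains a conjugate of $C$. Comparing orders, we get $C' \leq K$.
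\end{proof}

Together with Lemma~\ref{lemma descent}, this proves that (c), (d) and (e) are equivalent, in both the complex and the real case.

\begin{rem}
The comparison of (c) and (d) in \cite{Boe20} appeals to Lemma~2.8 there, which says that the kernel of $\lin$ is generated by the $e_L$ with $L$ non-cyclic. This fails for $G = C_2 \times C_2$ and $P = \{2\}$: there are no such $L$, but $A(G)$ has rank $5$ and $RU(G)$ has rank $4$. The proof above shows that the conclusion is unaffected.
\end{rem}

\subsection{Incomplete Tambara functors} \label{subsect:ITF}
Let $\cI_C(H)$ consist of the finite $H$-sets on which all $G$-conjugates of $C$ contained in $H$ act trivially. Then $H/K \in \cI_C(H)$ if and only if (e) holds. These classes contain the trivial sets and are closed under restriction, conjugation, sums, products and subsets. They are also closed under self-induction. Indeed, let $H/K \in \cI_C(H)$ and $T \in \cI_C(K)$, and let $c$ generate a conjugate of $C$ in $H$. Then $c[h,t] = [h, (h^{-1}ch)t] = [h,t]$ in $H \times_K T$. So $\cI_C$ is an indexing system in the sense of \cite{BH18}; it is the one used in \cite{Boe19, Boe20}.

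\begin{cor}[{cf.~\cite[Thm.~3.8]{Boe20}}]
The summand $\Loc{\uR}{e}$ is an $\cI$-Tambara functor under $\uR$ if and only if $\cI \subseteq \cI_C$. In that case it is the localization of $\uR$ at $e$ among $\cI$-Tambara functors.
\end{cor}

\begin{proof}
Necessity is the implication from (c) or (d) to (e). By \cite[Thm.~5.25]{BH18}, inverting $x \in \uR(G)$ levelwise gives the localization among $\cI$-Tambara functors provided that $N_K^H(x|_K)$ divides a power of $x|_H$ for all $H/K \in \cI(H)$. For $x = e$ and $\cI \subseteq \cI_C$, this follows from \eqref{eq star}.
\end{proof}

\section{Norms on summands of equivariant K-theory} \label{section:htpy}
Let $E$ be one of the $G$-$E_\infty$ ring spectra $\sphere_{(P)}$, $(KO_G)_{(P)}$ and $(KU_G)_{(P)}$, so that $\underline{\pi}_0(E)$ is the corresponding functor $\uR$ of \S\ref{section:alg}. We complete the proof of Theorem~\ref{thm norms} by repeating the argument of Lemma~\ref{lemma descent} in the homotopy category.

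\subsection{Preliminaries} \label{subsect:htpy prelim}
We omit restriction functors from the notation. Write $N = \bigwedge_{H/K}$ for the derived norm functor of \cite{HHR16}, a symmetric monoidal functor from the homotopy category of $K$-spectra to that of $H$-spectra. By adjunction, the norm map $G_+ \wedge_H NE \to E$ is the same as a map $\mu \colon NE \to E$ of $H$-spectra. This is a map of ring spectra, and $N_K^H(x) = \mu \circ N(x)$ for $x \in \pi_0^K(E)$. Consequently, if $m_x$ denotes multiplication by $x$ on $E$, then
\begin{equation} \label{eq mult}
\mu \circ N(m_x) = m_{N_K^H(x)} \circ \mu.
\end{equation}

The localization map $q \colon E \to \Loc{E}{e}$ is the projection onto the summand cut out by $m_e$. Thus $q \circ m_e = q$, and $q$ has a section $s$ with $s \circ q = m_e$. The spectrum $\Loc{E}{e}$ \emph{inherits} the norm if there is a map $\tilde{\mu} \colon N(\Loc{E}{e}) \to \Loc{E}{e}$ with
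\[ \tilde{\mu} \circ N(q) = q \circ \mu \]
in the homotopy category of $H$-spectra. As $N(q)$ is a ring map with a section, such a $\tilde{\mu}$ is unique and is a ring map.

\subsection{Descent of norm maps}

\begin{prop} \label{prop htpy}
The spectrum $\Loc{E}{e}$ inherits the norm $N_K^H$ if and only if $\Loc{\uR}{e}$ does.
\end{prop}

\begin{proof}
Given $\tilde{\mu}$, the operation $y \mapsto \tilde{\mu} \circ N(y)$ on $\pi_0$ is the required map $\tilde{N}_K^H$. Conversely, assume \eqref{eq star} and put $\tilde{\mu} = q \circ \mu \circ N(s)$. Using \eqref{eq mult} and $q = q \circ m_e$, we find
\[ \tilde{\mu} \circ N(q) = q \circ \mu \circ N(m_e) = q \circ m_{e \cdot N_K^H(e)} \circ \mu = q \circ m_e \circ \mu = q \circ \mu. \qedhere \]
\end{proof}

Hence (a) is equivalent to (c), and (b) is equivalent to (d) in both the complex and the real case. This finishes the proof of Theorem~\ref{thm norms}.

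\subsection{$N_\infty$ structures}
Let $\cO$ be an $N_\infty$ operad \cite{BH15} which is $\Sigma$-cofibrant, meaning that each $\cO(n)$ has the homotopy type of a $(G \times \Sigma_n)$-CW complex. Every indexing system, in particular $\cI_C$, comes from such an operad \cite[Thm.~4.7, Prop.~4.10]{GW18}. We regard $E$ as a cofibrant $\cO$-algebra by forgetting structure and replacing it if necessary.

We use the following general result of Guti\'errez and White \cite[Cor.~7.10]{GW18}. Suppose that a monoidal left Bousfield localization of $G$-spectra is given, and that for every $\cO$-admissible orbit $H/K$ the functor $G_+ \wedge_H \bigwedge_{H/K} \Res^G_K(-)$ preserves local equivalences between cofibrant objects. Then the localization map of any cofibrant $\cO$-algebra is realized by a map of $\cO$-algebras.

\begin{cor}[{cf.~\cite[Thm.~4.3]{Boe20}}]
The localization $q \colon E \to \Loc{E}{e}$ is realized by a map of $\cO$-algebras if and only if the indexing system of $\cO$ is contained in $\cI_C$.
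\end{cor}

\begin{proof}
Maps of $\cO$-algebras commute with the admissible norms, so necessity follows from Theorem~\ref{thm norms}.

For sufficiency, note that $q$ is obtained by smashing with $U = \Loc{\sphere_{(P)}}{e}$, which is a monoidal localization. Let $H/K \in \cI_C(H)$ and let $f$ be a local equivalence. Then $N(f) \wedge NU \simeq N(f \wedge U)$ is an equivalence. By (a) there is a ring map $NU \to U$, so $U$ is a retract of $NU \wedge U$. It follows that $N(f) \wedge U$ is an equivalence, and hence so is
\[ (G_+ \wedge_H N(f)) \wedge U \simeq G_+ \wedge_H (N(f) \wedge U). \]
The result of Guti\'errez and White now applies.
\end{proof}

\end{document}
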